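\documentclass[12pt,letterpaper]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalwidth=420pt,totalheight=590pt]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prp}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\opA}{\mathbb{A}}
\newcommand{\opk}{\Bbbk}
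\newcommand{\one}{\mathbf{1}}
\newcommand{\abar}{\overline{\alpha}}
\newcommand{\bbar}{\overline{\beta}}
\newcommand{\gbar}{\overline{\gamma}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\evt}{\widetilde{\mathrm{ev}}}
\newcommand{\coevt}{\widetilde{\mathrm{coev}}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{Witt equivalence and generalised orbifolds via module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mulevi\v{c}ius~\cite{Mul} showed that two modular fusion categories $\mcC$ and $\mcD$ are Witt equivalent exactly when $\mcD$ is the category $\mcC_\opA$ associated to an orbifold datum $\opA$ in $\mcC$.
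We give a short proof of this theorem.
The modules over the algebra in an orbifold datum carry an associative product.
We show that this product always has a unit, that the result is a pivotal multifusion category, and that $\mcC_\opA$ is a centraliser in its Drinfeld centre.
In the other direction, the orbifold conditions reduce to the pentagon, the zig-zag identities and a dimension count in a spherical fusion category.
Condensation inversion is a special case, and every orbifold datum turns out to be unital.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textit{Modular fusion categories (MFCs)} are the algebraic input of the Reshetikhin--Turaev topological quantum field theories (TQFTs)~\cite{Tu}.
This paper compares two relations between them.
One comes from a state-sum construction for TQFTs with defects, and the other is defined in terms of Drinfeld centres.

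\subsubsection*{Generalised orbifolds and Witt equivalence}

An \textit{orbifold datum} $\opA=(A,T,\alpha,\abar,\psi,\phi)$ in a MFC $\mcC$ labels the strata of a defect network.
It is subject to eight conditions (O1)--(O8), which make the value of the TQFT independent of the network~\cite{CRS1,CRS3}.
The lines of the resulting theory form a category $\mcC_\opA$, which is a MFC whenever its unit is simple~\cite{MR1}.

Write $\Ct$ for $\mcC$ with the inverse braiding and twist.
Following~\cite{DMNO,Mul}, we call MFCs $\mcC$ and $\mcD$ \textit{Witt equivalent} if $\mcC\boxtimes\widetilde{\mcD}$ is ribbon equivalent to the Drinfeld centre $\mcZ(\mcS)$ of a spherical fusion category $\mcS$.
Our aim is a new proof of the following result~\cite[Thm.\,1.4]{Mul}.

\begin{thm}
\label{thm:main}
Let $\mcC$ and $\mcD$ be MFCs over an algebraically closed field of characteristic zero.
They are Witt equivalent if and only if there is an orbifold datum $\opA$ in $\mcC$ and a ribbon equivalence $\mcD\simeq\mcC_\opA$.
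\end{thm}

The proof in~\cite{Mul} obtains $\opA$ by writing $\mcC$ and $\mcD$ as condensations of a third MFC and inverting one of the condensations.
For this it develops ribbon Frobenius functors, transports orbifold data along them and along Morita equivalences, and identifies the resulting category by graphical computations.
The converse is a separate computation of a Drinfeld centre.

\subsubsection*{Orbifold data as monoidal categories}

We replace all of these steps by one correspondence.
The entry $A$ is an algebra and $T$ is an $A$-$A^{\otimes2}$-bimodule, so the category ${_A\mcC}$ of left $A$-modules has the product
\begin{equation}
\label{eq:product}
x\odot y := T\otimes_{A\otimes A}(x\otimes y)\,,
\end{equation}
with associator $\alpha$.
By a \textit{central pair} $(\mcS,F)$ we mean a pivotal multifusion category $\mcS$ with spherical diagonal components, together with a braided pivotal functor $F\colon\Ct\to\mcZ(\mcS)$.
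We say that $\opA$ \textit{presents} $(\mcS,F)$ if $({_A\mcC},\odot,\alpha)$ is $\mcS$, with the action of $\mcC$ and the dualities matching (Definition~\ref{def:presents}).
The following holds in any characteristic (see Propositions~\ref{prp:to_datum}, \ref{prp:to_pair} and~\ref{prp:centraliser}).

\begin{thm}
\label{thm:dictionary}
Let $\mcC$ be a MFC.
\begin{enumerate}[i)]
\item Every central pair $(\mcS,F)$ with $\mcS$ fusion and $\Dim\mcS\neq0$ is presented by an orbifold datum in $\mcC$.
\item Every orbifold datum in $\mcC$ presents a central pair.
\item If $\opA$ presents $(\mcS,F)$, then $\mcC_\opA$ is equivalent, as a braided pivotal category, to the centraliser of $F(\Ct)$ in $\mcZ(\mcS)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows from this and M\"uger's factorisation of MFCs.
The main point in ii) is that (O1)--(O8) provide neither a unit nor dual objects for $\odot$.
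We obtain both by showing that $x\mapsto x\odot-$ is an equivalence onto a category of module functors.
Compatibility with pivotal structures, in both directions, comes from one criterion in terms of traces (Lemma~\ref{lem:pivotal}).

That $\mcC_\opA$ should be such a centraliser, i.e.\ an enriched centre in the sense of~\cite{KZ2}, was anticipated in~\cite[Rem.\,1.3]{MR1}, where the idea is attributed to Penneys and Reutter; see also~\cite[Rem.\,1.3]{MR2}.
In~\cite{Mul} a relation to enriched categories is deduced from Theorem~\ref{thm:main} and its proof.
Our category of module functors turns out to be the category $\mcC^1_\opA$ of~\cite{MR1,Mul}, and we follow~\cite[Sec.\,7.1]{Mul} in passing to a component category and applying M\"uger's theorem.
For $\mcC=\mathrm{Vect}$ and $\mcS$ fusion, parts i) and iii) are in~\cite[Sec.\,4]{CRS3} and~\cite[Sec.\,4.2]{MR1}, and~\cite[Sec.\,5]{CM} relates bimodules to functors in that case.
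For algebras which are unital by assumption, and without pivotal structures, a parallel theory is given in~\cite{De1,De2}.
The principle that adjoints can force the existence of a unit appears in~\cite{GJ}, and in~\cite{St} and the work cited there.
Our use of traces is based on~\cite{Schm}.

\subsubsection*{Some corollaries}

The condensation inversion theorem~\cite[Thm.\,1.2]{Mul} is a special case of Theorem~\ref{thm:dictionary} (Corollary~\ref{cor:inversion}).
We also find that every orbifold datum is unital (Corollary~\ref{cor:unital}), whereas~\cite[Sec.\,7.2]{Mul} shows that a simple datum can be replaced by a unital one with the same associated MFC.
The modularity theorem of~\cite{MR1} is not used, and in characteristic zero it is reproved along the way.

\medskip

The paper has four further sections.
Section~\ref{sec:prelim} fixes conventions and states the results we quote.
Section~\ref{sec:Frobenius} translates between Frobenius algebras and module categories.
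Section~\ref{sec:orbifolds} recalls the definitions of $\opA$ and $\mcC_\opA$ and proves Theorem~\ref{thm:dictionary}.
Section~\ref{sec:Witt} deduces Theorem~\ref{thm:main} and the corollaries.

\section{Preliminaries}
\label{sec:prelim}

Categories and functors are linear over an algebraically closed field $\opk$, of arbitrary characteristic unless stated otherwise.
Our terminology is that of~\cite{EGNO}.
We fix a MFC $\mcC$ with braiding $c$, and recall that $\Dim\mcC\neq0$.

\subsection{Pivotal categories and traces}

\begin{itemize}
\item
The duality morphisms of an object $x$ in a pivotal category $\mcX$ are
$\ev\colon x^*x\to\one$, $\coev\colon\one\to xx^*$, $\evt\colon xx^*\to\one$ and $\coevt\colon\one\to x^*x$.
An endomorphism $f$ has the traces $\tr^l f=\ev\circ(\id\otimes f)\circ\coevt$ and $\tr^r f=\evt\circ(f\otimes\id)\circ\coev$.
We write $\mcX^\rev$ for $\mcX$ with the opposite product.
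\item
A \textit{trace} on a finitely semisimple category $\mcM$ is a family of linear forms $\Theta\colon\End(m)\to\opk$ such that $\Theta(fg)=\Theta(gf)$, and $\Theta(m):=\Theta(\id_m)\neq0$ for simple $m$.
The pairings $(f,g)\mapsto\Theta(fg)$ are then non-degenerate.
\item
If $\mcX$ acts on $\mcM$ from the left, a morphism $h\colon x\triangleright m\to x\triangleright m'$ has the \textit{partial trace}
\[
\ptr_x h=(\ev\triangleright\id)\circ(\id\triangleright h)\circ(\coevt\triangleright\id)\colon m\to m'\,.
\]
A trace is a \textit{module trace}~\cite{Schm} if $\Theta(h)=\Theta(\ptr_xh)$ whenever $m=m'$.
Right actions of $\mcX$ are treated as left actions of $\mcX^\rev$.
\end{itemize}

\begin{lem}
\label{lem:pivotal}
Let $G\colon\mcX\to\mcY$ be a monoidal functor between pivotal categories.
Let $\mcY$ act on $\mcM$ so that no non-zero morphism acts as zero.
If a trace on $\mcM$ is a module trace both for $\mcY$ and, via $G$, for $\mcX$, then $G$ is pivotal.
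\end{lem}
\begin{proof}
Identify $G(x^*)$ with $G(x)^*$ so that $G(\ev_x)=\ev_{G(x)}$.
By uniqueness of duals, $G(\coevt_x)=(\id\otimes\delta)\circ\coevt_{G(x)}$ for an automorphism $\delta$ of $G(x)$, and we must show that $\delta=\id$.
The two module trace properties give $\Theta(h)=\Theta(h\circ(\delta\triangleright\id_m))$ for all $m$ and all $h\in\End(G(x)\triangleright m)$.
By non-degeneracy $\delta\triangleright\id_m=\id$ for all $m$.
\end{proof}

\subsection{Multifusion categories and MFCs}
\label{subsec:quoted}

We write $\sigma_{u,x}\colon u\otimes x\to x\otimes u$ for the half-braiding of $u\in\mcZ(\mcS)$.
A pivotal structure on $\mcS$ induces one on $\mcZ(\mcS)$, with the same duality morphisms.
A braided functor between ribbon categories is ribbon if and only if it is pivotal.
For a braided functor $F$ defined on $\mcD$, the \textit{centraliser} $F(\mcD)'$ is the full subcategory of objects whose double braiding with every $F(X)$ is the identity.
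We quote five results.
\begin{enumerate}[(R1)]
\item
A finitely semisimple indecomposable right $\mcC$-module category is equivalent to ${_A\mcC}$ for an algebra $A$ with $\dim\mcC(\one,A)=1$; see~\cite{Os}, \cite[Thm.\,7.10.1]{EGNO}.
\item
For a multifusion category $\mcS$, the functor $u\mapsto u\otimes-$ is an equivalence from $\mcZ(\mcS)$ to the category of $\mcS$-$\mcS$-bimodule endofunctors of $\mcS$ \cite[Prop.\,7.13.8]{EGNO}.
\item
Let $\mcS$ be an indecomposable multifusion category, $\one_0$ a simple summand of its unit, and $\mcS_0=\one_0\otimes\mcS\otimes\one_0$ the corresponding diagonal component.
Then $u\mapsto\one_0\otimes u\otimes\one_0$ is a braided equivalence $\mcZ(\mcS)\to\mcZ(\mcS_0)$ \cite[Thm.\,2.5.1]{KZ1}.
\item
In characteristic zero, a spherical fusion category $\mcS$ has $\Dim\mcS\neq0$ \cite[Thm.\,2.3]{ENO}, and $\mcZ(\mcS)$ is a MFC \cite[Thm.\,1.2]{Mug1}.
\item
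In characteristic zero, a ribbon functor $F\colon\mcD_1\to\mcD_2$ between MFCs is fully faithful \cite[Cor.\,3.26]{DMNO}.
Moreover $F(\mcD_1)'$ is a MFC, and $\mcD_1\boxtimes F(\mcD_1)'\simeq\mcD_2$ as ribbon categories \cite[Thm.\,4.2]{Mug2}.
\end{enumerate}

\subsection{Products on module categories}

Let $\mcM$ be a right $\mcC$-module category, with the action written as $(x,X)\mapsto xX$.
A multilinear functor $\Phi\colon\mcM^n\to\mcM$ is \textit{$\mcC$-linear} if it is equipped with natural isomorphisms
\[
s_i\colon\Phi(\dots,x_iX,\dots)\to\Phi(\dots,x_i,\dots)X
\]
which make it a module functor in each variable, and which for $i<j$ satisfy
\begin{equation}
\label{eq:interchange}
(s_j\,\id_X)\circ s_i=(\id\;c_{Y,X}^{-1})\circ(s_i\,\id_Y)\circ s_j
\end{equation}
as morphisms $\Phi(\dots,x_iX,\dots,x_jY,\dots)\to\Phi(\dots)YX$.
Composites of such functors are $\mcC$-linear.
A natural transformation is $\mcC$-linear if it commutes with all $s_i$.

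A monoidal category $\mcS$ with a braided functor $F\colon\Ct\to\mcZ(\mcS)$ gives an example.
Suppressing associators, put
\begin{equation}
\label{eq:central}
xX=x\otimes F(X)\,,\qquad s_1=\id_x\otimes\sigma_{F(X),y}\,,\qquad s_2=\id\,.
\end{equation}
Then the product $(x,y)\mapsto x\otimes y$ and its associator are $\mcC$-linear.
The converse is also well known, cf.~\cite{De1}.

\begin{lem}
\label{lem:central}
Suppose that $\mcM$ has a monoidal structure whose product and associator are $\mcC$-linear.
Then $F(X):=\one X$ is a braided functor $\Ct\to\mcZ(\mcM)$, and the action and the $s_i$ are given by~\eqref{eq:central}.
\end{lem}
\begin{proof}
Identify $x\otimes F(X)$ with $xX$ by means of $s_2$.
Linearity of the associator in its third variable says that $s_2$ then becomes the associator.
By the module axiom for $s_2$, the constraint $(xX)Y\cong x(X\otimes Y)$ is $\id_x$ tensored with its value at $x=\one$.
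So $F$ is monoidal and $\mcC$ acts through $F$.
Define $\sigma_{F(X),y}$ to be $s_1\colon\one X\otimes y\to yX$.
Linearity of the associator in the second variable gives $s_1=\id_x\otimes\sigma_{F(X),y}$, and linearity in the first variable is then the hexagon for $\sigma$.
The module axiom for $s_1$ makes $F$ monoidal as a functor into $\mcZ(\mcM)$.
Finally, \eqref{eq:interchange} reads $\sigma_{F(X),F(Y)}=F(c_{Y,X}^{-1})$.
\end{proof}

\section{Symmetric separable Frobenius algebras}
\label{sec:Frobenius}

\subsection{Modules and bimodules}
\label{subsec:bimodules}

We use the conventions of~\cite{Mul}, which extend those of~\cite{FRS,CR}.
\begin{itemize}
\item
A \textit{symmetric separable Frobenius algebra} $(A,\psi)$ is a non-zero symmetric Frobenius algebra $(A,\mu,\eta,\Delta,\varepsilon)$ in $\mcC$, with a multiplicatively invertible $\psi\colon\one\to A$ such that $\mu\circ(\id\otimes\psi_l^2)\circ\Delta=\id_A$.
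Here $\psi_l$ and $\psi_r$ denote the action of $\psi$ on a left and on a right module.
\item
Put $\mcM={_A\mcC}$ and $\mcB={_A\mcC_A}$.
Both are finitely semisimple.
On $\mcM$, the category $\mcC$ acts from the right by $xX=x\otimes X$ and $\mcB$ acts from the left by $Mx=M\otimes_Ax$.
Every object of $\mcM$ is a retract of a free module $AX$.
We write $\zeta:=\psi_r^2\in\End_\mcM(A)$.
\item
For a right module $K$ and a left module $x$, with actions $\rho$ and $\lambda$, let $q\colon K\otimes x\to K\otimes_Ax$ be the quotient map.
Define $j$ by $jq=(\rho\otimes\lambda)(\id\otimes\Delta\eta\otimes\id)$.
Separability gives $q\circ(\id\otimes\psi_l^2)\circ j=\id$.
String diagrams represent a morphism $f$ between relative tensor products by its \textit{balanced map} $\widehat f=jfq$.
Balanced maps compose by the rule
\begin{equation}
\label{eq:composition}
\widehat{g\circ f}=\widehat g\circ(\id\otimes\psi_l^2)\circ\widehat f\,.
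\end{equation}
\item
$\mcB$ is pivotal, with the duals $M^*$ taken in $\mcC$.
Its duality morphisms are those whose balanced maps, composed with $\varepsilon$ or $\eta$, are the duality morphisms of $\mcC$.
Consequently, for $h\colon Mx\to Mx'$ the morphism $\ptr_Mh$ is the left partial trace in $\mcC$ of $(\psi_l^2\otimes\id)\circ\widehat h$.
\end{itemize}

\begin{lem}
\label{lem:trace}
\begin{enumerate}[i)]
\item
$\Theta(f):=\tr_\mcC(\psi_l^2\circ f)$ is a trace on $\mcM$, and a module trace for both $\mcB$ and $\mcC$.
\item
For $g\in\End_\mcB(M)$ put $t(g):=\Theta(g\otimes_A\zeta)$.
Then $t(g)=t(\tr^lg)=t(\tr^rg)$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Module morphisms commute with $\psi_l$, so $\Theta$ is cyclic.
Let $x$ be simple and choose $g\in\End_\mcC(x)$ with $\tr_\mcC g\neq0$.
Then $\overline g=\lambda\circ(\id_A\otimes g\lambda)\circ(\Delta\eta\otimes\id_x)$ is a module morphism.
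Sliding one action of $A$ around the trace and using symmetry and separability gives $\Theta(\overline g)=\tr_\mcC g$.
Hence $\Theta(x)\neq0$.

Since $\mcC$ is spherical, $\tr_\mcC$ is invariant under partial traces on either side.
This gives the module trace property for $\mcC$.
For $h\in\End_\mcM(Mx)$, inserting $q(\id\otimes\psi_l^2)j=\id$ gives
$\Theta(h)=\tr_\mcC\big((\psi_l^2\otimes\psi_l^2)\circ\widehat h\big)=\Theta(\ptr_Mh)$.

ii) The equality $t(g)=t(\tr^lg)$ is a case of i).
As $t(g)=\tr_\mcC(\psi_l^2\psi_r^2g)$, the same argument for right modules gives $t(g)=t(\tr^rg)$.
\end{proof}

We give $A\otimes A$ the product $(\mu\otimes\mu)(\id\otimes c_{A,A}\otimes\id)$, and similarly for $A^{\otimes n}$.
An $A$-$A^{\otimes n}$-bimodule $K$ defines the functor $K\otimes_{A^{\otimes n}}(x_1\otimes\dots\otimes x_n)$ on $\mcM^n$.
It is $\mcC$-linear, with $s_i$ moving $X$ to the right by inverse braidings.
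The next lemma is the Eilenberg--Watts theorem in several variables.

\begin{lem}
\label{lem:EW}
This construction is an equivalence from $A$-$A^{\otimes n}$-bimodules to $\mcC$-linear functors $\mcM^n\to\mcM$.
It takes relative tensor products to composites of functors.
\end{lem}
\begin{proof}
Given $\Phi$, put $K=\Phi(A,\dots,A)$, with $i$-th right action $\Phi(\id,\dots,\mu,\dots,\id)\circ s_i^{-1}$.
By~\eqref{eq:interchange} these actions combine to an action of $A^{\otimes n}$.
The $s_i$ identify $\Phi(AX_1,\dots,AX_n)$ with $KX_1\cdots X_n$, which is the value of the functor defined by $K$.
This identification is natural, because each morphism of free modules is a composite of morphisms $\id_A\otimes f$ and $\mu\otimes\id$.
It therefore extends to retracts, i.e.\ to all modules.
For the same reason, $\mcC$-linear natural transformations correspond bijectively to bimodule morphisms.
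The last claim is the associativity of relative tensor products.
\end{proof}

In particular, we identify $\mcB$ with the category of $\mcC$-linear endofunctors of $\mcM$.

\subsection{Algebras from module traces}

Apart from formula~\eqref{eq:count}, the following is due to Schaumann~\cite{Schm} for $\opk=\mathbb{C}$.

\begin{lem}
\label{lem:algebra}
Let $\mcN\neq0$ be a finitely semisimple right $\mcC$-module category with a module trace $\Theta'$.
There are a symmetric separable Frobenius algebra $(A,\psi)$ and a module equivalence $\mcN\simeq{_A\mcC}$ taking $\Theta'$ to $\Theta$, such that
\begin{equation}
\label{eq:count}
\Dim\mcC\cdot\Theta(\zeta)=\sum_{x\in\Irr\mcN}\Theta(x)^2\,.
\end{equation}
\end{lem}
\begin{proof}
The statement is additive, so by (R1) we may take $\mcN={_A\mcC}$ with $\dim\mcC(\one,A)=1$.
Then $A$ is simple in $\mcN$.
Define $\varepsilon\colon A\to\one$ by $\varepsilon\eta=\Theta'(A)$.
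The module trace property gives
\begin{equation}
\label{eq:free_trace}
\Theta'(h)=\tr_\mcC\big((\varepsilon\otimes\id)\circ h\circ(\eta\otimes\id)\big)\,,\qquad h\in\End_\mcN(AX)\,.
\end{equation}
Module morphisms $f'\colon AX\to A$ and $g'\colon A\to AX$ correspond to morphisms $f\colon X\to A$ and $g\colon X^*\to A$ in $\mcC$, and
\[
\Theta'(f'g')=\varepsilon\mu\circ(g\otimes f)\circ\coevt_X\,,\qquad
\Theta'(g'f')=\varepsilon\mu\circ(f\otimes g)\circ\coev_X\,.
\]
As $\Theta'$ is non-degenerate and cyclic, the pairing $\varepsilon\mu$ is non-degenerate and symmetric.
So $A$ is a symmetric Frobenius algebra with counit $\varepsilon$, and $\mu\Delta=w\cdot\id_A$ for a scalar $w$.

The action $\lambda\colon A\otimes x\to x$ and the coaction $\lambda'\colon x\to A\otimes x$ are module morphisms with $\lambda\lambda'=w\cdot\id_x$.
By~\eqref{eq:free_trace}, every $f\in\End_\mcN(x)$ satisfies $w\,\Theta'(f)=\Theta'(\lambda'f\lambda)=\tr_\mcC f$.
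Summing over simple $x\in\mcN$ and $X\in\mcC$, and using $\mcC(X,x)\cong\mcN(AX,x)$, we get
\[
w\sum_x\Theta'(x)^2=\sum_x\Theta'(x)\dim_\mcC x=\sum_X\dim_\mcC X\cdot\Theta'(AX)=\Dim\mcC\cdot\Theta'(A)\neq0\,.
\]
Hence $w\neq0$.
With $\psi=w^{-1/2}\eta$ we have $\Theta=\Theta'$, and the last display is~\eqref{eq:count}.
\end{proof}

\section{Generalised orbifolds}
\label{sec:orbifolds}

\subsection{Orbifold data and the associated categories}

We recall the definitions from~\cite{CRS3,MR1}, in the generality of~\cite[Sec.\,5.1]{Mul}.
Using Lemma~\ref{lem:EW}, we write bimodule morphisms as natural transformations.

Let $(A,\psi)$ be a symmetric separable Frobenius algebra and $T$ an $A$-$A^{\otimes2}$-bimodule.
Then $T$ is the same as a $\mcC$-linear product $\odot$ on $\mcM$, given by~\eqref{eq:product}.
Write $\otimes_i$ for the tensor product over the $i$-th right action of $T$.
A bimodule morphism $\alpha\colon T\otimes_2T\to T\otimes_1T$ is a $\mcC$-linear natural transformation
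\[
\alpha_{x,y,z}\colon x\odot(y\odot z)\to(x\odot y)\odot z\,.
\]
The functors $L_x=x\odot-$ and $R_x=-\odot x$ are objects of $\mcB$.
In particular, $P:=R_A$ and $Q:=L_A$ are $T$ with only its first, respectively second, right action retained.

A \textit{first} and a \textit{second crossing} of $M\in\mcB$ are $\mcC$-linear natural isomorphisms
\[
\tau_1\colon M(x\odot y)\to Mx\odot y\,,\qquad \tau_2\colon M(x\odot y)\to x\odot My\,.
\]
Crossings of $M$ and $N$ compose to a crossing of $MN$, and the unit of $\mcB$ has identity crossings.
We call $\tau_1$ \textit{pivotal} if its two mates
\begin{align*}
\gamma&\colon M^*x\odot y\xra{\coevt}M^*M(M^*x\odot y)\xra{\tau_1}M^*(MM^*x\odot y)\xra{\evt}M^*(x\odot y)\,,\\
\gbar&\colon M^*(x\odot y)\xra{\coev}M^*(MM^*x\odot y)\xra{\tau_1^{-1}}M^*M(M^*x\odot y)\xra{\ev}M^*x\odot y
\end{align*}
are mutually inverse, and likewise for $\tau_2$.
By the zig-zag identities this is equivalent to:
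\begin{equation}
\label{eq:pivotal_crossing}
\text{$M^*$ has a crossing with which the four duality morphisms of $M$ commute.}
\end{equation}
That crossing is necessarily $\gbar$.
Mates are natural in $M$ and respect composition, so pivotality passes to retracts and to tensor products.

\begin{defn}
\label{def:datum}
A tuple $\opA=(A,T,\alpha,\abar,\psi,\phi)$ with $\phi\in\opk^\times$ is an \textit{orbifold datum} if the following hold.
\begin{description}[font=\normalfont]
\item[(O1)--(O3)]
$\alpha$ satisfies the pentagon identity and has the inverse $\abar$.
\item[(O4), (O5)]
The two mates of $\alpha_{x,A,y}\colon x\odot Qy\to Px\odot y$,
\begin{align*}
\beta&\colon P^*x\odot y\xra{\coev_Q}P^*x\odot QQ^*y\xra{\alpha}PP^*x\odot Q^*y\xra{\evt_P}x\odot Q^*y\,,\\
\bbar&\colon x\odot Q^*y\xra{\coev_P}PP^*x\odot Q^*y\xra{\abar}P^*x\odot QQ^*y\xra{\evt_Q}P^*x\odot y\,,
\end{align*}
satisfy $\bbar\beta=\id$ and $\beta\bbar=\id$.
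\item[(O6), (O7)]
The first crossing $\alpha_{A,x,y}\colon Q(x\odot y)\to Qx\odot y$ of $Q$ is pivotal.
\item[(O8)]
$\tr^rL_\zeta=\tr^lL_\zeta=\tr^lR_\zeta=\phi^{-2}\cdot\id_A$ in $\mcB$.
\end{description}
\end{defn}

\begin{defn}
\label{def:CA}
An object of $\mcC_\opA$ is a bimodule $M\in\mcB$ with crossings $\tau_1$, $\tau_2$ such that the following hold.
\begin{description}[font=\normalfont]
\item[(T1)--(T3)]
The two morphisms built from $\alpha$ and the $\tau_i$ which go from $M(x\odot(y\odot z))$ to $(Mx\odot y)\odot z$, to $(x\odot My)\odot z$, and to $(x\odot y)\odot Mz$, respectively, agree.
\item[(T4)--(T7)]
Both crossings are invertible and pivotal.
\end{description}
Morphisms are the bimodule morphisms commuting with both crossings.
The product and the pivotal structure are those of $\mcB$.
To define the braiding, form
\begin{multline*}
\Gamma_{x,y}\colon MN(x\odot y)\xra{\tau_1^N}M(Nx\odot y)\xra{\tau_2^M}Nx\odot My\\
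\xra{(\tau_1^N)^{-1}}N(x\odot My)\xra{(\tau_2^M)^{-1}}NM(x\odot y)\,.
\end{multline*}
The braiding $MN\to NM$ is $\phi^2$ times the right partial trace in $\mcB$ of
\begin{equation}
\label{eq:braiding}
\Gamma_{A,-}\circ(\id_{MN}\otimes_AL_\zeta)\colon MNQ\to NMQ\,.
\end{equation}
The twist is the one determined by the braiding and the pivotal structure.
\end{defn}

\begin{rem}
To recover the string diagrams of~\cite[Sec.\,5.1]{Mul} up to isotopy, set all variables equal to $A$ and pass to balanced maps.
The $\psi^2$-insertions in those diagrams come from~\eqref{eq:composition} and from $\zeta$.
Their braidings come from the $s_i$.
For $M=Q$, the mate $\gamma$ is $\alpha$ with its left input and its right output bent around.
The mate $\beta$ is $\alpha$ with both right legs bent around, one passing under the other:
\[
\widehat\beta=(\id_T\otimes\evt_T\otimes\id_{T^*})(\widehat\alpha\otimes\id_{T^*T^*})(\id_T\otimes c^{-1}_{T,T^*}\otimes\id_{T^*})(\id_{TT^*}\otimes\coev_T)\,.
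\]
Thus (O2)--(O7) are the six lune moves, which join $\alpha$ and $\abar$ along two of their four legs.
The traces in (O8) are the three bubble moves: a $T$-loop attached to an $A$-line by one action, with $\psi^2$ inserted through the other two.
\end{rem}

\begin{defn}
\label{def:presents}
An orbifold datum $\opA$ \textit{presents} a central pair $(\mcS,F)$ if there is an equivalence $\mcS\simeq\mcM$ which identifies the product, the associator and the $\mcC$-linear structure~\eqref{eq:central} of $\mcS$ with those of $(\mcM,\odot,\alpha)$, and for which the monoidal functor $L\colon\mcS\to\mcB$ is pivotal.
\end{defn}

\subsection{From central pairs to orbifold data}

\begin{prp}
\label{prp:to_datum}
A central pair $(\mcS,F)$ with $\mcS$ fusion and $\Dim\mcS\neq0$ is presented by an orbifold datum with $\phi^2=\Dim\mcC/\Dim\mcS$.
\end{prp}
\begin{proof}
As $F$ is pivotal, $\tr_\mcS$ is a module trace for the action~\eqref{eq:central} of $\mcC$.
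By Lemma~\ref{lem:algebra} we may identify $(\mcS,\tr_\mcS)$ with $(\mcM,\Theta)$ for some $(A,\psi)$.
By Lemma~\ref{lem:EW}, the product and the associator of $\mcS$ define $T$, $\alpha$ and $\abar$, and (O1)--(O3) hold.

Since $\mcS$ is spherical, $\Theta$ is a module trace for left and for right multiplication in $\mcS$.
It is also a module trace for $\mcB$, by Lemma~\ref{lem:trace}.
Lemma~\ref{lem:pivotal} shows that both $L\colon\mcS\to\mcB$ and $R\colon\mcS^\rev\to\mcB$ are pivotal.
Writing $A^\vee$ for the dual of $A$ in $\mcS$, we may therefore take $Q^*=L_{A^\vee}$ and $P^*=R_{A^\vee}$, with the duality morphisms of $\mcS$.
The remaining conditions can now be checked inside $\mcS$, with associators suppressed.

Both $\beta$ and $\bbar$ are endomorphisms of $x\odot A^\vee\odot y$ given by a zig-zag on $A^\vee$.
They are identities, which gives (O4) and (O5).
Every morphism of the form $L_f$ commutes with the crossings $\alpha$, so~\eqref{eq:pivotal_crossing} holds for $Q$.
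This gives (O6) and (O7).
Each of the three traces in (O8) is $\tr_\mcS(\zeta)\cdot\id_A$, and $\tr_\mcS(\zeta)=\Dim\mcS/\Dim\mcC$ by~\eqref{eq:count}.
\end{proof}

\subsection{From orbifold data to central pairs}

\begin{prp}
\label{prp:to_pair}
For every orbifold datum $\opA$, the product $\odot$ has a unit, and $\opA$ presents a central pair $(\mcM,F)$.
\end{prp}
\begin{proof}
Let $\mcE$ be the monoidal category of bimodules $E\in\mcB$ with a first crossing $\tau$ satisfying (T1).
We do not require $\tau$ to be pivotal.
By the pentagon, $x\mapsto(L_x,\alpha_{x,-,-})$ is a functor $L\colon\mcM\to\mcE$.
Condition (T1) says that
\begin{equation}
\label{eq:ideal}
\tau_{x,-}\colon E\,L_x\to L_{Ex}
\end{equation}
is an isomorphism in $\mcE$.
In particular, $\alpha$ gives isomorphisms $L_xL_y\cong L_{x\odot y}$, and these are associative by the pentagon.

\medskip
\noindent\textit{Step (1): $L$ is fully faithful.}
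For $f\colon x\to x'$, condition (O8) gives
\begin{equation}
\label{eq:faithful}
\ptr_P(f\odot\zeta)=\tr^l(R_\zeta)\otimes_Af=\phi^{-2}f\,,
\end{equation}
so $L$ is faithful.

Let $h\colon Px\to Px'$ be arbitrary, so that $\ptr_Ph=\ev_P\circ P^*h\circ\coevt_P$.
By (O4) and the naturality of $\beta$ we have $P^*h\odot\id_y=\bbar\circ(h\odot\id_{Q^*y})\circ\beta$.
The zig-zag identities for $P$ give
\[
\beta\circ(\coevt_P\odot\id)=\alpha\circ(\id\odot\coev_Q)\,,\qquad
(\ev_P\odot\id)\circ\bbar=(\id\odot\evt_Q)\circ\abar\,.
\]
Together these yield
\begin{equation}
\label{eq:key}
\ptr_P(h)\odot\id_y=(\id\odot\evt_Q)\circ\abar\circ(h\odot\id_{Q^*y})\circ\alpha\circ(\id\odot\coev_Q)\,.
\end{equation}
Now let $\nu\colon L_x\to L_{x'}$ be a morphism in $\mcE$, and take $h=\nu_A\circ(\id_x\odot\zeta)$.
As $\nu$ commutes with the crossings,
\[
\abar\circ(h\odot\id_{Q^*y})\circ\alpha=\nu_{QQ^*y}\circ\big(\id_x\odot(\zeta\odot\id_{Q^*y})\big)\,.
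\]
By the naturality of $\nu$, the right-hand side of~\eqref{eq:key} is therefore $\nu_y\circ(\id_x\odot(\tr^rL_\zeta)_y)$, which equals $\phi^{-2}\nu_y$ by (O8).
So $\nu=L_f$ for $f=\phi^2\ptr_Ph$, and $L$ is full.

\medskip
\noindent\textit{Step (2): $L$ is an equivalence.}
By (O6) and (O7), the crossing of $Q$ is pivotal.
The resulting crossing of $Q^*$ satisfies (T1), as one sees by taking mates in (T1) for $Q$.
So $Q^*\in\mcE$, and
\[
\one_\mcE\xra{\ \coevt\ }Q^*Q\xra{\ \ev\circ(\id\otimes_AL_\zeta)\ }\one_\mcE
\]
are morphisms in $\mcE$.
Their composite is $\phi^{-2}\cdot\id$ by (O8).
Hence every $E\in\mcE$ is a retract of $EQ^*L_A$, which by~\eqref{eq:ideal} is isomorphic to $L_{EQ^*A}$.
Since $L$ is fully faithful and idempotents split in $\mcM$, it is essentially surjective.
As $\mcE$ has a unit, so does $(\mcM,\odot,\alpha)$, and $L$ is a monoidal equivalence.

\medskip
\noindent\textit{Step (3): duals.}
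For $X\in\mcC$ consider the functor $I_X\colon x\mapsto xX$, which is $\mcC$-linear by means of $c_{Y,X}\colon xYX\to xXY$.
Give it the first crossing $s_1^{-1}$.
The $\mcC$-linearity of $\odot$ and $\alpha$ says that $X\mapsto I_X$ is a monoidal functor $\mcC^\rev\to\mcE$, and that $s_1\colon L_{AX}\to I_XQ$ is an isomorphism in $\mcE$.
The composite $\mcC^\rev\to\mcE\to\mcB$ is pivotal by Lemmas~\ref{lem:pivotal} and~\ref{lem:trace}, so~\eqref{eq:pivotal_crossing} holds for $I_X$.

By Step~(2), every object of $\mcE$ is a retract of some $L_{AX}\cong I_XQ$, and so its crossing is pivotal.
Thus $\mcE$ inherits the duals and the pivotal structure of $\mcB$.
This makes $\mcM\simeq\mcE$ a pivotal multifusion category for which $L\colon\mcM\to\mcB$ is pivotal.

\medskip
\noindent\textit{Step (4): traces.}
By~\eqref{eq:faithful} and Lemma~\ref{lem:trace}\,i), every endomorphism $f$ in $\mcM$ satisfies
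$t(L_f)=\Theta(f\odot\zeta)=\phi^{-2}\Theta(f)$.
As $L$ is pivotal, Lemma~\ref{lem:trace}\,ii) gives
\begin{equation}
\label{eq:spherical}
\Theta(f)=\Theta(\tr^lf)=\Theta(\tr^rf)\,.
\end{equation}
If $f$ lies in the diagonal component of $\one_0$, its two traces are multiples of $\id_{\one_0}$.
They agree by~\eqref{eq:spherical}, because $\Theta(\one_0)\neq0$.
So the diagonal components are spherical.

Lemma~\ref{lem:central} provides the braided functor $F\colon\Ct\to\mcZ(\mcM)$.
By~\eqref{eq:spherical}, $\Theta$ is a module trace for right multiplication in $\mcM$.
It is also a module trace for $\mcC$, which acts through $F$.
Hence $F$ is pivotal by Lemma~\ref{lem:pivotal}.
\end{proof}

\subsection{The associated category as a centraliser}

\begin{prp}
\label{prp:centraliser}
If $\opA$ presents $(\mcS,F)$, then $u\mapsto L_u$ is a braided pivotal equivalence from $F(\Ct)'\subseteq\mcZ(\mcS)$ to $\mcC_\opA$.
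\end{prp}
\begin{proof}
We suppress associators and the product symbol of $\mcS$, and write $X$ for $F(X)$.
Conditions (T1)--(T3) say that $M$ is an $\mcS$-$\mcS$-bimodule endofunctor of $\mcS$; the unit axioms follow from the invertibility of the $\tau_i$.
So by (R2), after forgetting its $\mcC$-linear structure, an object of $\mcC_\opA$ has the form
\begin{equation}
\label{eq:Lu}
M(x)=ux\,,\qquad\tau_1=\id\,,\qquad\tau_2=\sigma_{u,x}\otimes\id_y
\end{equation}
for some $u\in\mcZ(\mcS)$.
We determine when~\eqref{eq:Lu} is $\mcC$-linear.

Linearity of $\tau_1$ in $y$ forces the structure morphism $u(xX)\to(ux)X$ of $M$ to be the identity, i.e.\ $M=L_u$ in $\mcB$.
With this choice, $\tau_1$ is linear in both variables and $\tau_2$ is linear in $y$.
Linearity of $\tau_2$ in $x$ asks that the two composites
\[
uxXy\xra{\sigma_{u,xX}}xXuy\xra{\sigma_{X,uy}}xuyX\,,\qquad
uxXy\xra{\sigma_{X,y}}uxyX\xra{\sigma_{u,x}}xuyX
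\]
agree.
By the hexagons, this means $\sigma_{X,u}\circ\sigma_{u,X}=\id$ for all $X$, i.e.\ $u\in F(\Ct)'$.

Morphisms of such bimodule functors are the $L_f$ with $f$ in $\mcZ(\mcS)$, and these are $\mcC$-linear.
Since $L$ is pivotal, the duality morphisms of $L_u$ are of this form.
So~\eqref{eq:pivotal_crossing} holds for both crossings, and pivotality imposes no further condition.
Thus $u\mapsto L_u$ is a pivotal monoidal equivalence $F(\Ct)'\to\mcC_\opA$.

For $M=L_u$ and $N=L_v$, the morphism $\Gamma_{x,y}$ is
\[
uvxy\xra{\sigma_{u,vx}}vxuy\xra{\sigma_{u,x}^{-1}}vuxy\,,
\]
which equals $\sigma_{u,v}\otimes\id_{xy}$.
By~\eqref{eq:braiding} and (O8), the braiding of $L_u$ and $L_v$ in $\mcC_\opA$ is $\phi^2L_{\sigma_{u,v}}\otimes_A\tr^rL_\zeta=L_{\sigma_{u,v}}$.
\end{proof}

\section{Witt equivalence}
\label{sec:Witt}

\subsection{Proof of the main theorem}

In this subsection $\operatorname{char}\opk=0$.
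Reversing the product of a spherical fusion category reverses the braiding and the twist of its centre.
Hence $\mcC$ and $\mcD$ are Witt equivalent if and only if there is a ribbon equivalence
\begin{equation}
\label{eq:Witt}
\Ct\boxtimes\mcD\simeq\mcZ(\mcS)
\end{equation}
for some spherical fusion category $\mcS$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given~\eqref{eq:Witt}, let $F$ be its restriction to $\Ct$.
Then $(\mcS,F)$ is a central pair, and $\Dim\mcS\neq0$ by (R4).
Since the braiding of $\mcC$ is non-degenerate, $F(\Ct)'\simeq\mcD$.
Propositions~\ref{prp:to_datum} and~\ref{prp:centraliser} give an orbifold datum $\opA$ with $\mcC_\opA\simeq\mcD$ as ribbon categories.

Conversely, suppose that $\mcD\simeq\mcC_\opA$.
By Propositions~\ref{prp:to_pair} and~\ref{prp:centraliser} there is a central pair $(\mcM,F)$ with $F(\Ct)'\simeq\mcD$.
The unit of $\mcZ(\mcM)$ is the unit of $\mcD$ and so is simple.
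Hence $\mcM$ is indecomposable.
Let $\mcS$ be a diagonal component of $\mcM$, which is a spherical fusion category.
The equivalence $\mcZ(\mcM)\simeq\mcZ(\mcS)$ of (R3) takes duality morphisms to duality morphisms, so it is pivotal.
By (R4), $F$ is then a ribbon functor between MFCs, and (R5) gives~\eqref{eq:Witt}.
\end{proof}

The second half of this proof uses only that the unit of $\mcC_\opA$ is simple.
By (R5), it also shows that $\mcC_\opA$ is then a MFC.

\subsection{Corollaries on condensations and units}

The characteristic is again arbitrary.
A \textit{condensable algebra} is a commutative symmetric Frobenius algebra $B\in\mcC$ with $\mu\Delta=\id$ and $\dim\mcC(\one,B)=1$.
Its modules form a spherical fusion category $\mcC_B$ of dimension $\Dim\mcC/\dim_\mcC B\neq0$, and its local modules form a MFC $\mcC_B^\circ$~\cite{KO}.

\begin{cor}
\label{cor:inversion}
For every condensable algebra $B\in\mcC$ there is an orbifold datum $\opA$ in $\mcC_B^\circ$ such that $(\mcC_B^\circ)_\opA\simeq\mcC$ as ribbon categories.
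\end{cor}
\begin{proof}
Induction $\mcC\to\mcC_B$ and the inclusion $\mcC_B^\circ\to\mcC_B$ lift to a braided equivalence $\mcC\boxtimes\widetilde{\mcC_B^\circ}\simeq\mcZ(\mcC_B)$.
This is Schauenburg's theorem $\mcZ(\mcC_B)\simeq\mcZ(\mcC)_B^\circ$ \cite{Sch}, which holds in any characteristic, combined with $\mcZ(\mcC)\simeq\mcC\boxtimes\Ct$; see~\cite[Cor.\,3.30]{DMNO}.
Both functors are pivotal, so the equivalence is ribbon.
Now apply Propositions~\ref{prp:to_datum} and~\ref{prp:centraliser} to the MFC $\mcC_B^\circ$, with $\mcS=\mcC_B$.
\end{proof}

\begin{cor}
\label{cor:unital}
Every orbifold datum is unital: there are a left $A$-module $U$ and bimodule isomorphisms $T\otimes_1U\cong A$ and $T\otimes_2U\cong A$ which commute with the crossings induced by $\alpha$ and $\abar$.
\end{cor}
\begin{proof}
Let $U$ be the unit from Proposition~\ref{prp:to_pair}.
The unitors are the required isomorphisms $L_U\cong A$ and $R_U\cong A$.
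They are $\mcC$-linear by~\eqref{eq:central}, and they commute with the crossings by the coherence theorem for monoidal categories.
\end{proof}

\end{document}
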